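# A direct proof of the Berg–Chen–Ismail theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berg, Chen and Ismail proved that a Hamburger moment problem is determinate if and only if the smallest eigenvalues of its Hankel matrices tend to zero. We give a short proof from the definition of determinacy. For one implication we reflect the zeros of a polynomial into the lower half-plane. For the other we subtract a point mass. The proof uses no orthogonal polynomials and no earlier criterion for determinacy.

## 1. Introduction

Let $\mu$ be a positive measure on $\mathbb R$ with infinite support and finite moments $s_n=\int t^n\,d\mu(t)$, $n\ge0$. A *solution* is a positive measure on $\mathbb R$ with these moments. The moment problem is *determinate* if $\mu$ is the only solution. Let $\lambda_N$ be the smallest eigenvalue of $(s_{j+k})_{0\le j,k\le N}$.

**Theorem** (Berg, Chen and Ismail [2, Theorem 1.1]). *The moment problem is determinate if and only if $\lambda_N\to0$.*

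### Previous proofs

The simplest proof I know is the original one. It uses the orthonormal polynomials $P_k$ of $\mu$, the series $K(z)=\sum_k|P_k(z)|^2$, and three classical theorems:

- **(C1)** If the problem is indeterminate, the series converges at some non-real point.
- **(C2)** If it converges at one non-real point, it converges locally uniformly on $\mathbb C$.
- **(C3)** If it converges at one non-real point, the problem is indeterminate.

A trace estimate and Cauchy's formula give

$$
\Big(\int_0^{2\pi}K(e^{i\theta})\,\frac{d\theta}{2\pi}\Big)^{-1}\le\ \lim_{N\to\infty}\lambda_N\ \le\ \frac1{(1-|z|^2)K(z)}\qquad(|z|<1),
$$

and the theorem then follows from (C1)–(C3). The paper [2] also derives one implication from a determinacy criterion of Hamburger [4, Satz XXXI]. The later treatment by Berg and Szwarc [3, Lemma 2.1 and §4], which contains much finer results on the eigenvalues, rests on the same three theorems. See [6] for a review and [7] for a related result in several variables.

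Most of the work in this route lies in (C2) and (C3). The standard proofs of (C2) use either polynomials of the second kind with a variation-of-parameters estimate, or M. Riesz's Poisson-integral estimates. The standard proofs of (C3) use nested Weyl circles or self-adjoint extensions of an unbounded Jacobi operator. See [1, Chapters 1, 2 and 4] and [8, Theorems 2 and 3].

### What is new

The contribution is the proof in Section 2. It is about as long as the deduction from (C1)–(C3) in [2], but it makes those three theorems unnecessary. Its main step is a lemma that passes directly from two solutions to a bound for polynomials on a whole disc, real points included. This gives an explicit lower bound (4) for $\lambda_N$ in terms of any two solutions.

Two basic facts are used. Both already underlie the classical theory, and neither is a criterion for determinacy. Their short proofs are included in Section 3.

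**Fact A** (Stieltjes). *If $\mu\ne\nu$ are finite positive measures on $\mathbb R$, then the holomorphic function*

$$
F(w)=\int\frac{d(\mu-\nu)(t)}{t-w},\qquad \operatorname{Im}w>0, \tag{1}
$$

*is not identically zero.*

**Fact B** (Hamburger's existence theorem [4]). *If $M$ is a real linear functional on $\mathbb R[t]$ and $M(p^2)>0$ for all $p\ne0$, then there is a positive measure $\tau$ on $\mathbb R$ with $M(p)=\int p\,d\tau$ for all $p$.*

The individual devices in the proof are classical.

- Applying an annihilating measure to a difference quotient is standard in weighted polynomial approximation, as in the work of Pollard and Mergelyan (see [5, Chapter VI]).
- Reflection of zeros is familiar from Fejér–Riesz factorisation. A related comparison, $|P_k(z)|\le|P_k(i)|$ for $|z|\le1$ and symmetric $\mu$, is in [3, Lemma 3.1].
- The link between evaluation at a real point and the mass a solution can place there is part of the classical theory [1, Chapter 2].

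I have not seen them combined into a direct proof of the theorem.

## 2. Proof of the theorem

For a real polynomial $p(t)=\sum_j v_jt^j$, put

$$
\|p\|^2=\sum_j v_j^2=\int_0^{2\pi}|p(e^{i\theta})|^2\,\frac{d\theta}{2\pi}.
$$

Since $\int p^2\,d\mu=\sum_{j,k}s_{j+k}v_jv_k$, Rayleigh's principle shows that $\lambda_N$ decreases to

$$
\lambda:=\inf_{0\ne p\in\mathbb R[t]}\frac{\int p^2\,d\mu}{\|p\|^2}. \tag{2}
$$

We must show that $\lambda>0$ if and only if there is a second solution.

### If $\lambda>0$, there is a second solution

A finite measure has at most countably many atoms, so we can choose $a\in[-\frac12,\frac12]$ with $\mu(\{a\})=0$. Define

$$
M(p)=\int p\,d\mu-\frac\lambda2\,p(a).
$$

By Cauchy–Schwarz, $p(a)^2\le\|p\|^2\sum_{j\ge0}4^{-j}=\frac43\|p\|^2$. Hence, for $p\ne0$,

$$
M(p^2)\ge\lambda\|p\|^2-\frac{2\lambda}3\|p\|^2>0 .
$$

By Fact B, $M$ is integration against a positive measure $\tau$. Then $\tau+\frac\lambda2\delta_a$ is a solution. It has an atom at $a$, so it differs from $\mu$.

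### If there is a second solution, then $\lambda>0$

Let $\nu\ne\mu$ be a solution, and define $F$ by (1).

**Lemma.** *Let $h>0$, $x\in\mathbb R$ and $-h\le y\le h$. Every complex polynomial $p$ satisfies*

$$
|F(x+ih)|\,|p(x+iy)|^2\le\frac2h\int|p|^2\,d\mu. \tag{3}
$$

*Proof.* Put $w=x+ih$. Factor $p$, and form $q$ by reflecting into the lower half-plane the zeros that lie above the real axis:

$$
p(t)=c\prod_j(t-a_j-ib_j),\qquad q(t)=c\prod_j(t-a_j+i|b_j|),\qquad a_j,b_j\in\mathbb R .
$$

Comparing factor by factor, and using $|y-b_j|\le h+|b_j|$, we get

$$
|q|=|p|\ \text{ on }\mathbb R,\qquad |p(x+iy)|\le|q(w)|.
$$

The quotient $(q(t)^2-q(w)^2)/(t-w)$ is a polynomial in $t$, so its integral against $\mu-\nu$ vanishes. That is,

$$
q(w)^2F(w)=\int\frac{q(t)^2}{t-w}\,d(\mu-\nu)(t).
$$

Since $|t-w|\ge h$ for real $t$, it follows that

$$
|F(w)|\,|p(x+iy)|^2\le|q(w)^2F(w)|\le\frac1h\int|p|^2\,d(\mu+\nu)=\frac2h\int|p|^2\,d\mu .
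$$

The last equality holds because $|p|^2$ is a polynomial on $\mathbb R$. ∎

By Fact A, $F$ has at most countably many zeros. Choose $h\ge1$ so that none lies on the line $\operatorname{Im}w=h$. Then $m=\min_{|x|\le1}|F(x+ih)|$ is positive. Every point $x+iy$ of the unit circle has $|x|\le1$ and $|y|\le h$. So for every real polynomial $p$ and every $\theta$, the lemma gives

$$
m\,|p(e^{i\theta})|^2\le\frac2h\int p^2\,d\mu .
$$

Averaging over $\theta$ and using (2), we obtain

$$
\lambda_N\ \ge\ \lambda\ \ge\ \frac h2\,\min_{|x|\le1}|F(x+ih)|\ >\ 0. \tag{4}
$$

This proves the theorem. ∎

## 3. Proofs of the two basic facts

These are the usual arguments, included to make the paper self-contained.

**Proof of Fact A.** For $b\in\mathbb R$ and $y>0$, Fubini's theorem gives

$$
\int_{-\infty}^b\operatorname{Im}F(x+iy)\,dx=\int\Big(\frac\pi2+\arctan\frac{b-t}{y}\Big)\,d(\mu-\nu)(t).
$$

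If $b$ is not an atom of $\mu+\nu$, the right side tends to $\pi(\mu-\nu)((-\infty,b])$ as $y\downarrow0$, by dominated convergence. So if $F\equiv0$, the distribution functions of $\mu$ and $\nu$ agree outside a countable set. By right-continuity they agree everywhere, and $\mu=\nu$. ∎

**Proof of Fact B.** Give the real polynomials of degree at most $n$ the inner product $\langle p,q\rangle=M(pq)$. Define a symmetric operator $T$ on this finite-dimensional space by $\langle Tp,q\rangle=M(tpq)$. Then $Tp=tp$ whenever $\deg p<n$, so $T^k1=t^k$ for $k\le n$.

Take an orthonormal basis with $Te_j=x_je_j$, and put $\tau_n=\sum_j\langle1,e_j\rangle^2\delta_{x_j}$. Then

$$
\int t^k\,d\tau_n=\langle T^k1,1\rangle=M(t^k)\qquad(0\le k\le n).
$$

All the $\tau_n$ have mass $M(1)$. By Helly's selection theorem, a subsequence converges to a positive measure $\tau$ when tested against continuous functions of compact support.

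Let $\chi_R$ be such a function, with $0\le\chi_R\le1$ and $\chi_R=1$ on $[-R,R]$. For $n\ge2k+2$,

$$
\Big|M(t^k)-\int t^k\chi_R\,d\tau_n\Big|\le\int_{|t|>R}|t|^k\,d\tau_n\le\frac{M(t^{2k+2})}{R^{k+2}} .
$$

Let $n\to\infty$ along the subsequence, and then let $R\to\infty$. This gives $\int t^k\chi_R\,d\tau\to M(t^k)$. Fatou's lemma, applied for even $k$, shows that all moments of $\tau$ are finite. Dominated convergence then gives $\int t^k\,d\tau=M(t^k)$ for every $k$. ∎

## 4. The harmonic-mean bound

The lemma also gives the companion result [2, Theorem 1.2], including the positivity of its constant, again without (C1)–(C3). Orthonormal polynomials enter here because the statement involves them.

**Corollary.** *In the indeterminate case, $K$ is bounded on every disc, and for all $N$,*

$$
\lambda_N\ge\Big(\int_0^{2\pi}K(e^{i\theta})\,\frac{d\theta}{2\pi}\Big)^{-1}>0 .
$$

*Proof.* Given $R>0$, choose $h\ge R$ such that $m=\min_{|x|\le R}|F(x+ih)|>0$. For $|z|\le R$, apply (3) at the point $z$ to $p=\sum_{k\le n}\overline{P_k(z)}\,P_k$. Both $p(z)$ and $\int|p|^2\,d\mu$ equal $\sum_{k\le n}|P_k(z)|^2$, so this sum is at most $2/(hm)$. Letting $n\to\infty$ gives $K(z)\le2/(hm)$.

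Now expand any real polynomial $p$ in the $P_k$. Cauchy–Schwarz gives $|p(z)|^2\le K(z)\int p^2\,d\mu$. Average this over the unit circle and use (2). ∎
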